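# Spectral dimensions of Kreĭn–Feller operators: the lower dimension and the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Niemann determined the upper spectral dimension of a Kreĭn–Feller operator on an interval and bounded the lower one by a chain of inequalities. We determine the lower spectral dimension of every measure on an interval, and we find the exact set of values that their chain can take. We also show that the asymptotics of the $L^q$-spectra cannot decide whether the spectral dimension exists. In dimensions $d\ge2$ we determine the upper spectral dimension without the hypothesis $\dim_\infty\nu>d-2$, and we characterise power-law growth of the eigenvalues. This yields a necessary and sufficient condition for semiclassical growth of the number of bound states of a planar Schrödinger operator.

## 1. Known and new results

Logarithms are to base 2. The *lower* and *upper exponents* of a function $f$ are the lower and upper limits of $\log f(x)/\log x$ as $x\to\infty$. Let $\mathcal D_n$ be the family of half-open dyadic cubes of side $2^{-n}$ in $(0,1]^d$. Write $\ell(Q)$ for the side of $Q$ and $cQ$ for its concentric dilate by the factor $c$. For a finite measure $\nu$, of total mass $\|\nu\|$, put
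$$r_Q=\ell(Q)^{2-d},\qquad \mathcal B(x)=\#\{Q\text{ dyadic}:\ \nu(Q)r_Q\ge 1/x\}.$$

### 1.1. Dimension one

Let $\nu\neq0$ be a finite Borel measure on $(0,1)$. The Dirichlet eigenvalues of its Kreĭn–Feller operator are the min–max values of $\int|u'|^2dy\big/\int u^2d\nu$ on $H^1_0(0,1)$. Let $N(x)$ count those not exceeding $x$. The exponents $\underline s,\overline s$ of $N$ are the lower and upper spectral dimensions. The following quantities are taken from [KN1]. In the first two, intervals must have no atoms at their endpoints.

- $\mathcal N^R(x)$ is the least size of a partition of $(0,1]$ into half-open intervals with $|I|\nu(I)<1/x$. Its exponents are $\underline h,\overline h$.
- For $m>1$, $\mathcal N^L_m(x)$ is the largest number of disjoint subintervals $I$ with $|m^{-1}I|\,\nu(m^{-1}I)\ge 4/((m-1)x)$. Its exponents are $\underline h^m,\overline h^m$.
- With $M(n,u)=\#\{I\in\mathcal D_n:\nu(I)\ge2^{-u}\}$,
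$$\underline F=\sup_{\alpha>0}\ \liminf_{n\to\infty}\frac{\log^+M(n,\alpha n)}{(1+\alpha)n}.$$
The number $\overline F$ is defined in the same way with $\limsup$.
- $\beta_n(q)=\frac1n\log\sum_{I\in\mathcal D_n,\,\nu(I)>0}\nu(I)^q$, $\ \beta=\limsup_n\beta_n$, and $\overline q=\inf\{q>0:\beta(q)\le q\}$. If $\overline q>0$, then $\beta(\overline q)=\overline q$.

The main theorem of Kesseböhmer and Niemann [KN1, Theorem 1.1] states that, for $1<m\le3$,
$$\underline F\le\underline h^m\le\underline s\le\underline h\le\overline h=\overline h^m=\overline s=\overline q=\overline F\le\tfrac12. \tag{1}$$
It gives a necessary condition for the spectral dimension to exist, namely $\underline h=\overline h$, and a sufficient one, namely $\sup_m\underline h^m=\overline h$. They also prove [KN1, §3.2] that
$$\mathcal N^L_m(x)\le N(x)\le\mathcal N^R(x)\qquad(m>1). \tag{2}$$
In their later papers [KN2, KN3], the lower quantities are still related in general only by inequalities.

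Put $g(t)=\max_{n\ge0}\log^+M(n,t-n)$.

**Theorem A.** *For every $\nu$, every $m>1$ and every $x>0$,*
$$N(x)\le\mathcal N_m^L\Big(\frac{36(m+1)^2}{m-1}\,x\Big), \tag{3}$$
$$\mathcal N^R(x)-1\le\mathcal B(x)\le\big(1+\log^+(\|\nu\|x)\big)\big(3N(2x)+2\big). \tag{4}$$
*Consequently $\overline h^m=\overline s=\limsup_t g(t)/t$, and*
$$\underline h^m=\underline s=\underline h=\liminf_{x\to\infty}\frac{\log\mathcal B(x)}{\log x}=\liminf_{t\to\infty}\frac{g(t)}t.$$

In particular, each of the two conditions above is both necessary and sufficient. The chain (1) therefore contains only three numbers, and the next theorem gives all relations between them.

**Theorem B.** *A triple $(f,s,S)$ equals $(\underline F,\underline s,\overline s)$ for some measure if and only if*
$$0\le s\le S\le\frac12\qquad\text{and}\qquad \max\Big\{\frac{s}{3-4s},\ \frac{s(1-S)}{2-3s}\Big\}\le f\le s .$$

By [KN1, Theorem 1.2], if $\beta$ is differentiable at $\overline q>0$ and $\beta_n(\overline q)\to\overline q$, then $\underline F=\overline F$, so the spectral dimension exists. We prove a converse, and we show that no criterion of this kind covers all measures.

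**Theorem C.** *(a) Suppose $\overline q>0$ and $\beta$ is differentiable at $\overline q$. Then $\underline s=\overline s$ if and only if $\beta_n(\overline q)\to\overline q$.*

*(b) There are measures $\nu_1,\nu_2$ such that $\beta_n^{\nu_1}(q)-\beta_n^{\nu_2}(q)\to0$ for every $q\ge0$, and the spectral dimension exists for $\nu_2$ but not for $\nu_1$.*

### 1.2. Dimensions $d\ge2$

Let $\Omega=(0,1)^d$, and let $\nu\ne0$ be a finite non-atomic measure with compact support in $\Omega$. Let $\lambda_n^D\ge\lambda_n^N$ be the min–max values of $\int_\Omega|\nabla u|^2dy\big/\int u^2d\nu$ on $C_c^\infty(\Omega)$ and on $C^\infty(\overline\Omega)$, respectively. These are the Dirichlet and Neumann eigenvalues whenever $H^1(\Omega)\to L^2(\nu)$ is compact; compactness forces $\nu$ to be non-atomic. Write $N^D,N^N$ for the counting functions and $\underline s^D,\overline s^D,\underline s^N,\overline s^N$ for their exponents.

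Let $\dim_\infty\nu=\liminf_n\big(-\frac1n\log\max_{Q\in\mathcal D_n}\nu(Q)\big)$. Under the hypothesis $\dim_\infty\nu>d-2$, [KN2, Theorem C] identifies $\overline s^D=\overline s^N$ with the zero of a partition function and proves
$$\underline s^D\le\underline s^N\le\underline h:=\lim_{t\downarrow2}\underline h_t. \tag{5}$$
Here $\underline h_t$ is the lower exponent of the least number of cubes of positive mass in a dyadic partition on which
$$\mathfrak J_t(Q):=\sup_{Q'\subseteq Q\text{ dyadic}}\nu(Q')^{2/t}r_{Q'}<1/x .$$
When $d=2$, the factor $r_{Q'}$ in this definition is replaced by $|\ln\ell(Q')^2|$.

At the critical value $\dim_\infty\nu=d-2$, [KN2] gives examples but no general result. We treat this case with a new invariant.

Fix $k\in\mathbb Z$ and consider the dyadic cubes with $2^{-k-1}<\nu(Q)\le2^{-k}$. Two such cubes inside a third cannot be disjoint. So those inside a given maximal one form a nested sequence $\pi$, which is finite because $\nu$ has no atoms. Call $\pi$ a *mass chain*, and put
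$$m_\pi=2^{-k},\qquad r_\pi=\sum_{Q\in\pi}r_Q,\qquad J(\pi)=m_\pi r_\pi .$$
Every cube of positive mass lies in exactly one mass chain. For $d=2$ we have simply $J(\pi)=m_\pi\cdot\#\pi$. Let $J_1\ge J_2\ge\dots$ be the non-increasing rearrangement of the numbers $J(\pi)$.

**Theorem D.** *Put $\sigma_n^{D}=(\lambda_n^{D})^{-1/2}$ and $\sigma_n^{N}=(\lambda_n^{N})^{-1/2}$. There are an integer $K=K(d)$ and a constant $C$, depending only on $d$ and $\operatorname{dist}(\operatorname{supp}\nu,\partial\Omega)$, such that for all $n$*
$$J_n^{1/2}\le\frac Cn\sum_{i\le n}\sigma_i^D, \tag{6}$$
$$\sigma^N_{Kn}\le\frac Cn\sum_{i\le n}J_i^{1/2}+C\Big(\sum_{i>n}\frac{J_i}i\Big)^{1/2}. \tag{7}$$
*For either boundary condition and every $s>1/2$, the following hold.*

1. *$N(x)=O(x^s)$ if and only if $J_n=O(n^{-1/s})$.*
2. *$N(x)\asymp x^s$ if and only if $J_n\asymp n^{-1/s}$.*
3. *$\overline s=\kappa:=\inf\{q>0:\sum_\pi J(\pi)^q<\infty\}\in[1,\infty]$.*
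4. *If $\kappa<\infty$, the spectral dimension exists if and only if $\log J_n/\log n$ converges.*

**Theorem E.** *If $\dim_\infty\nu>d-2$, then $\underline s^D=\underline s^N=\underline h$, and this number is the lower exponent of $\mathcal B$.*

In the critical case we do not determine the value of $\underline s$ when $\underline s<\overline s$.

For $0\le V\in L^1_{\rm loc}(\mathbb R^2)$, let $N_-(\alpha V)$ be the number of negative eigenvalues of $-\Delta-\alpha V$. As usual, this means the supremum of the dimensions of subspaces of $C_c^\infty(\mathbb R^2)$ on which the quadratic form is negative definite.

Characterising the potentials with $N_-(\alpha V)=O(\alpha)$ is recorded as an open problem in [RS] and [FL]. Sufficient conditions are due to Solomyak [So], Grigor'yan and Nadirashvili [GN], Shargorodsky [Sh] and others. Laptev and Solomyak [LS] settled the radial case.

Let $z=(\frac12,\frac12)$, $\phi_1(y)=z+y/4$ and $\phi_2(y)=z+y/(4|y|^2)$. Let $\nu_1$ be the image of $V1_{\{|y|\le1\}}dy$ under $\phi_1$, and $\nu_2$ the image of $V1_{\{|y|>1\}}dy$ under $\phi_2$. For the zero measure put $J_n=0$.

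**Corollary F.** *$N_-(\alpha V)=O(\alpha)$ as $\alpha\to\infty$ if and only if $V\in L^1(\mathbb R^2)$ and $J_n(\nu_1)+J_n(\nu_2)=O(1/n)$.*

**Sources of the methods.** The proof of (3) is a greedy argument of the kind used by Otelbaev and in [EEH]; we claim no novelty for that technique. Estimating eigenvalues through dyadic cubes and testing conditions goes back to Fefferman and Phong [F] and to Kerman and Sawyer [KS]. We also use Dorronsoro's square function [Do] and the balanced subdivisions of Birman and Solomyak [BS].

## 2. Proof of Theorem A

**Proof of (3).** Put $\varepsilon=1/(9(m+1)^2x)$. Call a compact interval $H$ *heavy* if $|H|\nu(H)\ge\varepsilon$. Such an interval has length at least $\ell_0=\varepsilon/\|\nu\|$. Call $(a,b)$ *light* if it contains $2mH$ for no heavy $H$.

Let $(a,b)$ be light and let $u\in H_0^1(a,b)$. Cover $(a,b)$ by compact intervals $H$ with disjoint interiors and $\operatorname{dist}(H,\{a,b\})=m|H|$, using geometric progressions starting from the midpoint. Each has $2mH\subset(a,b)$, so none is heavy. Since $\sup_Hu^2\le2|H|^{-1}\int_Hu^2+2|H|\int_H|u'|^2$, we get
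$$\int_Hu^2d\nu\le2\varepsilon(m+1)^2\int_H\frac{u(y)^2}{\operatorname{dist}(y,\{a,b\})^2}\,dy+2\varepsilon\int_H|u'|^2 .$$
Sum over $H$ and apply Hardy's inequality, whose constant is 4:
$$\int_{(a,b)}u^2d\nu\le\varepsilon\big(8(m+1)^2+2\big)\int_a^b|u'|^2. \tag{8}$$
The constant in (8) is smaller than $1/x$.

Set $a_0=0$, and let $a_{i+1}$ be the largest $b\le1$ for which $(a_i,b)$ is light. Then $a_{i+1}\ge\min\{1,a_i+\ell_0\}$, so the process ends with $a_p=1$. The functions vanishing at $a_1,\dots,a_{p-1}$ form a subspace of codimension $p-1$. By (8), $N(x)\le p-1$.

If $i\le p-2$, maximality gives a heavy $H_i$ with $2mH_i\subset(a_i,a_{i+1}+\ell_0/4)$. Hence $\frac32mH_i\subset(a_i,a_{i+1})$. Choose $c_i\in(m,\frac32m)$ so that $I_i=c_iH_i$ has no atoms at its endpoints. These $p-1$ intervals are disjoint, and $m^{-1}I_i\supset H_i$. Thus $p-1\le\mathcal N_m^L(4/((m-1)\varepsilon))$, which proves (3).

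**Proof of (4).** The intervals counted by $\mathcal B(x)$ form a finite family that is closed under taking parents. Bisecting all of them produces a partition into $\mathcal B(x)+1$ intervals $(a,b]$ with $|I|\nu(I)<1/x$. Move the interior endpoints slightly to the right, to points that are not atoms. The strict inequalities persist, because the distribution function of $\nu$ is right-continuous. This proves the first inequality.

The counted intervals lie in at most $1+\log^+(\|\nu\|x)$ levels. Fix a level and discard its first and last interval. To each remaining counted interval $I$ attach the trapezoidal function that equals 1 on $I$ and is supported in $3I$. Its Rayleigh quotient is at most $2/(|I|\nu(I))\le2x$. Functions whose positions are congruent modulo 3 are orthogonal for both quadratic forms. So the level contains at most $3N(2x)+2$ counted intervals.

By (2)–(4), the functions $\mathcal N_m^L$, $N$, $\mathcal N^R$ and $\mathcal B$ have the same exponents. Finally, $2^{g(t)}\le\mathcal B(2^t)\le Ct\,2^{g(t)}$ for large $t$. ∎

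## 3. Proof of Theorem B

### 3.1. Necessity

By (1), only the lower bounds on $\underline F$ need proof, and we may assume $\underline s>0$. Multiplying $\nu$ by a constant changes none of the three numbers, so let $\|\nu\|=1$.

Fix $0<\sigma<\underline s$. For a large integer $j$ put $t=j/(1-\sigma)$. By Theorem A there are $n$ and a family $\mathcal I\subset\mathcal D_n$ of at least $2^{\sigma t}$ intervals, each of mass at least $2^{n-t}$. Comparing total lengths and total masses gives
$$\sigma t\le n\le(1-\sigma)t=j.$$
In particular, each $I\in\mathcal I$ has mass at least $2^{-j}$.

Each $I\in\mathcal I$ contains an interval of level $j$ with mass at least $2^{n-t}2^{n-j}\ge2^{-(2-3\sigma)t}$. So $M(j,(2-3\sigma)t)\ge2^{\sigma t}$ for all large $j$. Since $j+(2-3\sigma)t=(3-4\sigma)t$, this gives $\underline F\ge\sigma/(3-4\sigma)$.

Next fix $\overline s<\Sigma<1$ and $A>(2-3\sigma)/(1-\Sigma)$. Put $u=At-j$, which is a fixed positive multiple of $j$. By Theorem A, $M(j,v)\le2^{\Sigma(j+v)}$ for large $j$ and all $v\ge0$. Hence the intervals of level $j$ with mass less than $2^{-u}$ have total mass at most
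$$\sum_{k\ge0}2^{-u-k}M(j,u+k+1)\le C\,2^{j-(1-\Sigma)At}=o(2^{\sigma t-j}).$$
The last step uses $2j-\sigma t=(2-3\sigma)t$. So all but $o(2^{\sigma t})$ members of $\mathcal I$ contain an interval of level $j$ with mass at least $2^{-u}$. Therefore $\underline F\ge\sigma/A$.

Letting $A$, $\Sigma$ and $\sigma$ tend to their limiting values proves both bounds.

### 3.2. Building blocks

Let $w\ge0$, and let $c:[0,\infty)\to[0,\infty)$ be bounded, non-decreasing and 1-Lipschitz, with $c(0)=0$. Start from $(0,1]$. In passing from level $j$ to level $j+1$, keep both children of every retained interval if $\lfloor c(j+1)\rfloor>\lfloor c(j)\rfloor$, and keep only the left child otherwise. After the last branching, put one atom at an irrational point of each retained interval. Give the atoms equal masses with sum $2^{-w}$.

We call the resulting measure a *block* with data $(w,c)$. At level $j$ it charges exactly $2^{\lfloor c(j)\rfloor}$ intervals, each with mass $2^{-w-\lfloor c(j)\rfloor}$.

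**Lemma 1.** *Let $\nu=\sum_i\mu_i$, where $\mu_i$ is a block with data $(w_i,c_i)$ and $\inf_i w_i/\sqrt i>0$. With the convention $\max\emptyset=0$, put*
$$G(j,u)=\max_i\{c_i(j):w_i+c_i(j)\le u\},\qquad g^*(t)=\max_{j\in\mathbb N_0}G(j,t-j).$$
*Then, for all $j$ and all $u\ge2$,*
$$G(j,u)-1\le\log^+M(j,u)\le G(j,u+C\log u)+C\log u .$$
*Moreover, $\underline s$ and $\overline s$ are the lower and upper limits of $g^*(t)/t$.*

*Proof.* The lower bound follows from $\nu\ge\mu_i$.

If $I\in\mathcal D_j$ and $\nu(I)\ge2^{-u}$, then $\mu_i(I)\ge2^{-u}/(2i^2)$ for some $i$. For this $i$ we have $w_i+c_i(j)\le u+2+2\log i$, which forces $i\le Cu^2$. Each such $i$ accounts for at most $2^{c_i(j)}$ intervals. This gives the upper bound.

For $u<2$ we have $M(j,u)\le4\|\nu\|$. Hence $g^*(t)-1\le g(t)\le g^*(t+C\log t)+C\log t$ for large $t$, and Theorem A applies. ∎

### 3.3. Sufficiency

Let $(f,s,S)$ satisfy the stated inequalities. Put $\delta=s/(1-s)$ and $\delta'=S/(1-S)$. For $0\le\theta\le1-\delta$ and $\delta\le a\le\delta'$, let
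$$\Gamma=1+\theta+\min\{1,a(1+\theta)\}.$$
By continuity, $\Gamma$ takes every value between $1+\delta$ and $\min\{3-\delta,(2-\delta)(1+\delta')\}$. Also,
$$\frac\delta{1+\delta}=s,\qquad\frac\delta{3-\delta}=\frac s{3-4s},\qquad\frac{\delta}{(2-\delta)(1+\delta')}=\frac{s(1-S)}{2-3s}.$$
So we can fix $\theta$ and $a$ with $\delta/\Gamma=f$. Note that $1+\delta\le\Gamma\le3$.

Let $T_0=2$ and $T_{k+1}=T_k^5$. Define $\nu=\sum_{i\ge2}\mu_i$ using the following blocks, where $j'=\min\{j,3i\}$.

| Type | Indices | $w_i$ | $c_i(j)$ |
|---|---|---|---|
| I | $i=T_{2k}$ | $\sqrt i$ | $\delta'\min\{j,i\}$ |
| II | $T_{2k}<i<T_{2k+1}$ | $\sqrt i$ | $\delta\min\{j,i\}$ |
| III | $T_{2k+1}\le i<T_{2k+2}$ | $\theta i+\sqrt i$ | $\min\{j',a(\theta i+j')\}$ |

All blocks satisfy $c_i\le3i$.

**The upper dimension is $S$.** Every block has $c_i(j)\le\delta'(j+w_i)$, that is, $c_i(j)\le S(j+w_i+c_i(j))$. Hence $g^*(t)\le St$. A block of type I, evaluated at $j=i$, gives $g^*((1+\delta')i+\sqrt i)\ge\delta'i$. Thus $\overline s=S$.

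**The lower dimension is $s$.** For every $i$ there is a real $y\ge0$ with $c_i(y)=\delta i$ and $y+w_i\le i+\sqrt i$. This is clear for types I and II. For type III it follows from
$$c_i((1-\theta)i)=\min\{(1-\theta)i,ai\}\ge\delta i.$$
Taking $j=\lfloor y\rfloor$ gives $g^*((1+\delta)i+\sqrt i)\ge\delta i-1$ for all $i$. So $\underline s\ge s$.

Now let $t=T_{2k}^2$. Blocks with $i\le T_{2k}$ have $c_i=o(t)$, and blocks with $i\ge T_{2k+1}$ have $w_i\ge t^{5/4}$. The remaining blocks have $c_i(j)\le\delta j$, that is, $c_i(j)\le s(j+c_i(j))$. Thus $g^*(t)\le st+o(t)$ along this sequence, and $\underline s=s$.

**$\underline F\ge f$.** Given $j\ge2$, use the block $i=j$, or the block $i=j+1$ if $j$ is of type I. It satisfies
$$c_i(j)\ge\delta j,\qquad w_i+c_i(j)\le(\Gamma-1)j+\sqrt{j+1}.$$
By Lemma 1, $\underline F\ge\delta/(1+\alpha)$ for every $\alpha>\Gamma-1$.

**$\underline F\le f$.** Fix $\alpha>0$ and put $\rho=(1+\alpha)/\Gamma>1/3$. Then $\rho\delta=(1+\alpha)f$. By Lemma 1, it suffices to find levels $j\to\infty$ along which
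$$G(j,\alpha j+o(j))\le\rho\delta j+o(j).$$
If $\rho\ge1$, the levels $j=T_{2k}^2$ work, by the same division into three groups as above.

If $\rho<1$, put $R=T_{2k+1}$ and $j=\lfloor R/\rho\rfloor\le3R$. Blocks with $i<R$ have $c_i(j)\le\delta R+o(j)=\rho\delta j+o(j)$. Blocks with $i\ge R^5$ have $w_i\ge R^{5/2}$ and do not contribute. The others are of type III, with $i\ge\rho j$ and $j'=j$. For them,
$$j+w_i+c_i(j)\ge j\big(1+\theta\rho+\min\{1,a(1+\theta\rho)\}\big)\ge j(\rho\Gamma+1-\rho).$$
So $w_i+c_i(j)\ge(\alpha+1-\rho)j$, and they do not contribute either. ∎

## 4. Proof of Theorem C

Write $Z_j(\nu,q)=\sum_{I\in\mathcal D_j,\,\nu(I)>0}\nu(I)^q$.

**(a)** Sufficiency is [KN1, Theorem 1.2]. Conversely, suppose $\underline s=\overline s=q$, where $q=\overline q$. By Theorem A we can choose $n=n(t)$ with $\log M(n,t-n)=qt+o(t)$. Then $qt-o(t)\le n\le t+O(1)$, and for every $p>0$,
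$$n(\beta_n(p)-p)\ge(q-p)t+o(t). \tag{9}$$
If $A$ is a limit point of $t/n(t)$, it follows that $\beta(p)-p\ge A(q-p)$ for all $p>0$, with equality at $p=q$. Differentiability forces $A=1-\beta'(q)$. Hence $t/n(t)\to A$.

Given $j$, put $n=n(Aj)$, so that $n=j+o(j)$. By (9), $\beta_n(q)\ge q-o(1)$. Since $0<q<1$, we have $Z_k\le Z_{k+1}\le2Z_k$ for all $k$. Therefore $\beta_j(q)\ge q-o(1)$. As $\limsup_j\beta_j(q)=q$, the claim follows.

**(b)** For $n\in\{1,2,4,\dots\}$ and integers $t\in[2n,4n]$, let $\mu_{n,t}$ be a block with
$$w=\tfrac45t-n\ge\tfrac3{10}t,\qquad c(j)=\big(\min\{j,n\}-n+t/5\big)^+ .$$
Let $\omega=\sum_{t\ge1}2^{-t}\delta_{y_t}$, where $(y_t)$ is a dense sequence of irrationals in $(0,1)$. Its summands are blocks with $c=0$. Put
$$\nu_1=\omega+\sum_n(\mu_{n,2n}+\mu_{n,4n}),\qquad\nu_2=\omega+\sum_n\sum_{t=2n}^{4n}\mu_{n,t}.$$
At most three blocks share a value of $t$. So Lemma 1 applies when the blocks are listed by increasing $t$.

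Suppose $c(j)>0$ and $j+w+c(j)\le\tau$. Then $2c(j)+3t/5\le\tau$, and therefore
$$c(j)\le\min\{t/5,\ \tau/2-3t/10\}\le\tau/5 .$$
Equality holds throughout when $j=n$ and $\tau=t$. Every integer $t\ge2$ occurs in $\nu_2$, so $\nu_2$ has spectral dimension $1/5$. In $\nu_1$ only powers of 2 occur. There the same bound gives $g^*(\tau)\le\tau/8$ at $\tau=\frac85\,2^k$. So $\nu_1$ has $\underline s\le1/8<1/5=\overline s$.

Both measures have full support, so their spectra agree at $q=0$. Fix $q>0$. Uniformly in $j,n,t$,
$$\log Z_j(\mu_{n,t},q)=(1-q)c(j)-qw+O(1).$$
As a function of $t$, the main term is convex if $q\le1$ and non-increasing if $q\ge1$. In both cases it is largest at $t=2n$ or $t=4n$. Hence $Z_j(\mu_{n,t},q)\le CZ_j(\nu_1,q)$.

Split $\nu_2$ into $\omega$, the $O(j^2)$ blocks with $n\le j^2$, and a remainder of mass $O(2^{-j^2/2})$. The remainder has bounded $Z_j$, whereas $Z_j(\nu_1,q)\ge2^{-q}$. Using $(\sum_{i\le k}x_i)^q\le k^q\sum_i x_i^q$, we obtain
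$$Z_j(\nu_1,q)\le Z_j(\nu_2,q)\le Cj^{2q+2}Z_j(\nu_1,q).$$
Take logarithms and divide by $j$. ∎

## 5. Proof of Theorem D

Let $Q_\pi$ be the smallest cube of the mass chain $\pi$. Write $\pi'\preceq\pi$ if $Q_{\pi'}\subseteq Q_\pi$. We use two facts repeatedly. First, $m_\pi/2<\nu(Q_\pi)\le m_\pi$. Second, distinct chains with the same value of $m_\pi$ have disjoint cubes. Cubes of zero mass are ignored in estimates in $L^2(\nu)$.

### 5.1. The upper estimate

We use the dyadic Carleson embedding theorem (see [NTV]). If $\omega_Q\ge0$ and $\sum_{Q\subseteq P}\omega_Q\le A\nu(P)$ for all dyadic $P$, then
$$\sum_Q\omega_Q\Big(\frac1{\nu(Q)}\int_Qf\,d\nu\Big)^2\le4A\|f\|_{L^2(\nu)}^2 .$$
By duality and the Cauchy–Schwarz inequality, any family $\mathcal U$ of cubes therefore satisfies
$$\Big\|\sum_{Q\in\mathcal U}r_Q^{1/2}a_Q1_Q\Big\|_{L^2(\nu)}^2\le4A\sum_Q a_Q^2,\qquad A=\sup_P\frac1{\nu(P)}\sum_{Q\in\mathcal U,\,Q\subseteq P}r_Q\nu(Q)^2. \tag{10}$$

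The following proposition implies (7) by the min–max principle.

**Proposition 2.** *Let $\tau=\big(\frac1n\sum_{i\le n}J_i^{1/2}\big)^2$ and $\Theta=\tau+\sum_{i>n}J_i/i$, and suppose $\Theta<\infty$. On a subspace of $C^\infty(\overline\Omega)$ of codimension less than $K(d)n$,*
$$\int u^2d\nu\le C(d)\,\Theta\int_\Omega|\nabla u|^2.$$

*Proof.* **Step 1: a pointwise bound.** Let $P_Q$ be the orthogonal projection in $L^2(Q,dy)$ onto the affine functions. Put $a_Q=\ell(Q)^{-1}\|u-P_Qu\|_{L^2(Q)}$. Dorronsoro's estimate states that
$$\sum_Qa_Q^2\le C\int_\Omega|\nabla u|^2. \tag{11}$$
Here is the short proof. Subtract the mean of $u$ and extend the result to $v\in H^1(\mathbb R^d)$ with $\|\nabla v\|_2\le C\|\nabla u\|_{L^2(\Omega)}$. For any $\varphi$, the norm $\|\varphi-P_Q\varphi\|_{L^2(Q)}$ is at most $\|\varphi\|_{L^2(Q)}$ and at most $C\ell(Q)^2\|D^2\varphi\|_{L^2(Q)}$. Splitting $v$ at frequency $2^k$ therefore gives
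$$\sum_{Q\in\mathcal D_k}a_Q^2\le C\int\min\{4^k,4^{-k}|\xi|^4\}\,|\hat v(\xi)|^2d\xi.$$
Summing over $k$ proves (11).

If $Q'$ is a child of $Q$, then $P_{Q'}u-P_Qu=P_{Q'}(u-P_Qu)$ on $Q'$. This affine function is bounded on $Q'$ by $Cr_Q^{1/2}a_Q$. Also $P_Qu(y)\to u(y)$ as $Q$ shrinks to $y$.

Let $\mathcal X$ be a finite family of cubes, to be chosen below. Impose the conditions $P_Ru=0$ for the unit cube $R$ and for every child $R$ of a member of $\mathcal X$. These are at most $(d+1)(1+2^d\#\mathcal X)$ linear conditions. Telescoping from the smallest such $R$ that contains a given point yields
$$|u|\le C\sum_Qr_Q^{1/2}a_Q1_{Q^\circ},\qquad Q^\circ=Q\setminus\bigcup\{X\in\mathcal X:X\subseteq Q\}. \tag{12}$$

**Step 2: the chains to be cut.** For $k\ge0$, let $\mathcal F_k$ be the family of chains with $2^{-k-1}\tau<J(\pi)\le2^{-k}\tau$. Its cardinality $n_k$ is finite, since $\Theta<\infty$. For $\pi\in\mathcal F_k$ put
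$$W(\pi)=\sum_{\pi'\in\mathcal F_k,\ \pi'\preceq\pi}(m_{\pi'}/m_\pi)^{1/2}.$$
Given $\pi'$ and $i\ge0$, there is at most one $\pi\succeq\pi'$ with $m_\pi=2^im_{\pi'}$. Hence $\sum_{\pi\in\mathcal F_k}W(\pi)\le4n_k$.

Call $\pi\in\mathcal F_k$ *exceptional* if $W(\pi)>L_k:=2^{k+2}n_k/n$. There are at most $2^{-k}n$ exceptional chains in $\mathcal F_k$, so at most $2n$ in all.

We cut the exceptional chains and the chains with $J(\pi)>\tau$. There are fewer than $n$ of the latter, since $\tau\ge J_n$. For each chain to be cut, put $h_\pi=\lceil(J(\pi)/\tau)^{1/2}\rceil$. By the definition of $\tau$, these numbers have sum at most $4n$.

**Step 3: the contribution of the cut chains.** Let $\pi=\{Q_0\supset\dots\supset Q_p\}$ be a chain to be cut, and put $Q_{p+1}=\emptyset$. Give $Q_i$ the weight
$$\frac{r_{Q_i}}{r_\pi}+\frac{\nu(Q_i\setminus Q_{i+1})}{m_\pi}.$$
The total weight is at most 2. Go down the chain, adding up the weights. Whenever the running sum exceeds $1/h_\pi$, put the current cube into $\mathcal X$ and reset the sum to zero. Also put $Q_0$ and $Q_p$ into $\mathcal X$.

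This uses at most $2h_\pi+2\le4h_\pi$ cubes. So $\#\mathcal X\le16n$, which gives the claimed codimension.

Cubes in $\mathcal X$ have $Q^\circ=\emptyset$. The other cubes of $\pi$ form maximal runs $Q_e\supset\dots\supset Q_f$ of weight at most $1/h_\pi$, with $Q_{e-1},Q_{f+1}\in\mathcal X$. The terms of (12) from one run vanish outside $Q_e^\circ\subseteq Q_e\setminus Q_{f+1}$. By Cauchy–Schwarz, their sum has squared $L^2(\nu)$-norm at most
$$\frac{m_\pi}{h_\pi}\cdot\frac{r_\pi}{h_\pi}\sum_{i=e}^fa_{Q_i}^2\le\tau\sum_{i=e}^fa_{Q_i}^2 .$$

The sets $Q_e^\circ$ of different runs, in the same chain or in different chains, are disjoint. Indeed, if the top cube $Q'$ of one run lies strictly inside the top cube $Q$ of another, then the parent of $Q'$ belongs to $\mathcal X$ and is contained in $Q$. So $Q'\cap Q^\circ=\emptyset$. The part of the sum (12) coming from all cut chains therefore has squared norm at most $\tau\sum_Qa_Q^2$.

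**Step 4: the contribution of the uncut chains.** Let $\pi\in\mathcal F_k$ be uncut. Consider the chains $\pi'\preceq\pi$ in $\mathcal F_k$ with $m_{\pi'}=2^{-i}m_\pi$. There are at most $L_k2^{i/2}$ of them. Their cubes $Q_{\pi'}$ are disjoint subsets of $Q_\pi$, so their values $m_{\pi'}$ also have sum at most $2m_\pi$. Hence
$$\sum_{\pi'\in\mathcal F_k,\ \pi'\preceq\pi}m_{\pi'}\le m_\pi\sum_{i\ge0}\min\{2,L_k2^{-i/2}\}\le C\nu(Q_\pi)\log(2+L_k). \tag{13}$$

Let $\mathcal U$ consist of the cubes of the uncut chains, and fix a dyadic cube $P$. If a cube of $\pi$ lies in $P$, then $Q_\pi\subseteq P$. Moreover, $\sum_{Q\in\pi}r_Q\nu(Q)^2\le J(\pi)m_\pi$.

For each $k$, apply (13) to the chains that are $\preceq$-maximal among the uncut $\pi\in\mathcal F_k$ with $Q_\pi\subseteq P$. Their cubes $Q_\pi$ are disjoint. So the constant in (10) satisfies
$$A\le C\sum_{k\ge0}2^{-k}\tau\log(2+L_k)\le C\tau+C\sum_{k\ge0}2^{-k}\tau\sum_{n<i\le n_k}\frac1i .$$
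If $i\le n_k$, then $J_i>2^{-k-1}\tau$. Hence $\sum_{k:\,n_k\ge i}2^{-k}\tau\le4J_i$, and so $A\le C\Theta$.

Since $1_{Q^\circ}\le1_Q$, inequality (10) bounds the remaining part of (12). Together with Step 3 and (11), this proves the proposition. ∎

### 5.2. The lower estimate

Fix $0\le\psi\in C_c^\infty((-1,2)^d)$ with $\psi=1$ on $[0,1]^d$. Let $\psi_Q$ be its translated and rescaled copy, equal to 1 on $Q$ and supported in $3Q$. Put $v_Q=r_Q^{1/2}\psi_Q$. For $\ell(Q)\le\ell(Q')$,
$$\Big|\int\nabla v_Q\cdot\nabla v_{Q'}\Big|\le\|v_Q\|_1\|\Delta v_{Q'}\|_\infty\le C\big(\ell(Q)/\ell(Q')\big)^{1+d/2}.$$
The integral vanishes unless $3Q$ meets $3Q'$. A given cube interacts with $O(1)$ cubes $k$ levels above it and with $O(2^{kd})$ cubes $k$ levels below it. Schur's test with weights $\ell(Q)^{d/2}$ therefore gives $\|\nabla\sum a_Qv_Q\|_2^2\le C\sum a_Q^2$.

The same bound holds without the gradient, because $\|\sum_{Q\in\mathcal D_k}a_Qv_Q\|_2^2\le C4^{-k}\sum a_Q^2$.

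Take $\chi\in C_c^\infty(\Omega)$ equal to 1 on $\operatorname{supp}\nu$, and define
$$u_\pi=\chi\sum_{Q\in\pi}(r_Q/r_\pi)^{1/2}v_Q .$$
The coefficient vectors of different chains are orthonormal. Hence
$$\Big\|\nabla\sum_\pi a_\pi u_\pi\Big\|_2^2\le C\sum_\pi a_\pi^2,\qquad\text{and}\qquad u_\pi\ge r_\pi^{1/2}\quad\nu\text{-a.e. on }Q_\pi. \tag{14}$$

Let $0<\theta<J_n$ and choose $n$ chains with $J(\pi)>\theta$. Keep at least half of them, all with the same parity of $\log m_\pi$. Their cubes $Q_\pi$ form a finite forest under inclusion. In a finite forest there are fewer vertices with two or more children than leaves. So the family $\mathcal S$ of vertices with at most one child has at least $n/4$ members.

For $\pi\in\mathcal S$, let $E_\pi$ be $Q_\pi$ with its child in the forest removed, if it has one. These sets are disjoint. By the parity condition, the child has mass at most $m_\pi/4$, so $\nu(E_\pi)\ge m_\pi/4$.

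The functions $f_\pi=\nu(E_\pi)^{-1/2}1_{E_\pi}$ are orthonormal in $L^2(\nu)$. Consider the matrix $T_{\pi'\pi}=\int f_{\pi'}u_\pi\,d\nu$, indexed by $\mathcal S$. By (14), its diagonal entries are at least $\theta^{1/2}/2$.

Let $t_i>0$ be the $i$-th singular value of $T$. On an $i$-dimensional space of vectors $a$, Bessel's inequality and (14) give
$$\Big\|\sum a_\pi u_\pi\Big\|_{L^2(\nu)}\ge|Ta|\ge t_i|a|\ge C^{-1}t_i\Big\|\nabla\sum a_\pi u_\pi\Big\|_2 .$$
Thus $t_i\le C\sigma_i^D$, and
$$\tfrac n8\,\theta^{1/2}\le\operatorname{tr}T\le\sum_it_i\le C\sum_{i\le n}\sigma_i^D .$$
Letting $\theta\uparrow J_n$ proves (6).

### 5.3. Consequences

Since $d\ge2$, every point $p$ has smooth cutoffs $0\le\eta_j\le1$ that equal 1 near $p$, have supports shrinking to $p$, and satisfy $\|\nabla\eta_j\|_2\to0$. As $\nu$ has no atoms, every $u\in C_c^\infty(\Omega)$ satisfies
$$(1-\eta_j)u\to u\quad\text{in }H^1(\Omega)\text{ and in }L^2(\nu). \tag{15}$$

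**Lemma 3.** *If $\sigma_1^D=\infty$, then $\sigma_n^D=\infty$ for all $n$.*

*Proof.* By a partition of unity, there is $p\in\operatorname{supp}\nu$ such that $\|u\|_{L^2(\nu)}/\|\nabla u\|_2$ is unbounded on $C_c^\infty(U)$ for every neighbourhood $U\subset\Omega$ of $p$. By (15), it is also unbounded on $C_c^\infty(U\setminus\{p\})$. Shrinking $U$ repeatedly gives any number of disjointly supported functions with arbitrarily large quotients. ∎

Put $b_n=J_n^{1/2}$ and $\gamma=1/(2s)\in(0,1)$.

**Statement 1.** If $b_n=O(n^{-\gamma})$, then (7) gives $\sigma_n^D\le\sigma_n^N=O(n^{-\gamma})$. Conversely, suppose $\sigma_n^D=O(n^{-\gamma})$. Then all $\sigma_n^D$ are finite by Lemma 3, and (6) gives $b_n=O(n^{-\gamma})$.

**Statement 3.** Since $r_Q\ge1$, we have $\sum_\pi J(\pi)\ge\sum_Q\nu(Q)=\infty$. So $\kappa\ge1$. Also $\kappa=\inf\{s:J_n=O(n^{-1/s})\}$. Now apply Statement 1.

**Statement 2.** Either condition gives $b_i+\sigma_i^D\le Ci^{-\gamma}$ for all $i$, by Statement 1. In (6) and (7) take $n=Lk$, with an integer $L\ge2$. Split the sums over $i\le n$ at $i=k$, and the sum over $i>n$ at $i=L^2k$. With $\zeta=\min\{1,2\gamma\}>\gamma$, we obtain
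$$b_{Lk}\le C\sigma_k^D+Ck^{-\gamma}L^{-\zeta},\qquad\sigma^N_{KLk}\le Cb_k\sqrt{\log L}+Ck^{-\gamma}L^{-\zeta}. \tag{16}$$
Here $C$ is independent of $k$ and $L$. Take $L$ large and fixed. Then a lower bound of order $n^{-\gamma}$ passes from $b$ to $\sigma^D$, and from $\sigma^N$ to $b$. It passes trivially from $\sigma^D$ to $\sigma^N$.

**Statement 4.** Put $\gamma_0=1/(2\kappa)$. By Statement 1, all three sequences are at most $n^{-\gamma_0+o(1)}$. We must show that the lower bound $n^{-\gamma_0-o(1)}$ holds for all of them or for none.

Fix $\varepsilon>0$, and choose $\gamma<\gamma_0$ so close to $\gamma_0$ that $\gamma+\varepsilon\zeta>\gamma_0(1+\varepsilon)$. Apply (16) with $L=\lceil k^\varepsilon\rceil$. If the left side of either inequality is at least $(Lk)^{-\gamma_0-o(1)}$, then its last term is negligible. So $\sigma_k^D$, respectively $b_k$, is at least $k^{-\gamma_0(1+\varepsilon)-o(1)}$. Let $\varepsilon\to0$ and use $\sigma^D\le\sigma^N$. ∎

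## 6. Proofs of Theorem E and Corollary F

**Proof of Theorem E.** Let $\underline b$ be the lower exponent of $\mathcal B$, and write $e(Q)=\nu(Q)r_Q$. By hypothesis, $e(Q)\le C\ell(Q)^\eta$ for some $\eta>0$. So the cubes counted by $\mathcal B(x)$ have level $O(\log x)$.

All but finitely many cubes of positive mass satisfy $3Q\subset\Omega$. For these, $\psi_Q$ has Rayleigh quotient at most $C/e(Q)$. At each level the functions $\psi_Q$ fall into $3^d$ families with disjoint supports. Hence $\mathcal B(x)\le C(1+N^D(Cx))\log x$ for large $x$, and $\underline b\le\underline s^D$.

By (5), it remains to prove $\underline h\le\underline b$. Fix $\varepsilon\in(0,1)$. The expression under the supremum in $\mathfrak J_t$ equals
$$e(Q')^{2/t}\ell(Q')^{-(d-2)(1-2/t)}\quad(d\ge3),\qquad e(Q')^{2/t}|\ln\ell(Q')^2|\quad(d=2).$$
Since $\ell(Q')^{-1}\le Ce(Q')^{-1/\eta}$, it is at most $Ce(Q')^{1-\varepsilon}$ when $t$ is close to 2.

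So every cube with $\mathfrak J_t(Q)\ge1/x$ contains a cube counted by $\mathcal B(y)$, where $y=(Cx)^{1/(1-\varepsilon)}$. There are at most $C\mathcal B(y)\log x$ such cubes. Subdividing all of them gives an admissible partition with at most $1+C\mathcal B(y)\log x$ members. Therefore $\underline h_t\le\underline b/(1-\varepsilon)$. Let $t\downarrow2$ and then $\varepsilon\to0$. ∎

**Proof of Corollary F.** The maps $\phi_1,\phi_2$ preserve the planar Dirichlet integral.

Suppose $V\in L^1$ and $J_n(\nu_i)=O(1/n)$ for $i=1,2$. Let $u\in C_c^\infty(\mathbb R^2)$. The functions $u_i=u\circ\phi_i^{-1}$ are smooth on $\overline\Omega$, because $u_2$ vanishes near $z$. By Proposition 2, on a subspace of codimension less than $2Kn$,
$$\int Vu^2dy=\int u_1^2\,d\nu_1+\int u_2^2\,d\nu_2\le\frac Cn\int_{\mathbb R^2}|\nabla u|^2 .$$
So $N_-(\alpha V)\le2Kn$ whenever $\alpha\le n/C$.

Conversely, suppose $N_-(\alpha V)\le C\alpha$ for large $\alpha$. For bounded, compactly supported $V_0$ with $0\le V_0\le V$, the classical Weyl law gives $N_-(\alpha V_0)/\alpha\to\frac1{4\pi}\int V_0$. Hence $\int V\le4\pi C$, and both $\nu_i$ are finite.

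Suppose $\lambda_n^D(\nu_i)<\alpha$. Then $\int|\nabla u|^2-\alpha\int u^2d\nu_i$ is negative definite on an $n$-dimensional subspace of $C_c^\infty(\Omega)$. By (15), we may assume that its members vanish near $z$. Composing with $\phi_i$ gives an $n$-dimensional subspace of $C_c^\infty(\mathbb R^2)$ on which the form of $-\Delta-\alpha V$ is negative definite. So $n\le N_-(\alpha V)$.

Thus $N^D(x)=O(x)$ for each non-zero $\nu_i$, and Theorem D gives $J_n(\nu_i)=O(1/n)$. ∎
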